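\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}

\title{Binomial-type generating functions and real zeros:\\ arbitrary exponents and numerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q(t)$ be a product of positive real powers of linear factors with positive zeros. We determine exactly when the polynomials generated by $1/(Q(t)+zt^r)$ are hyperbolic. Either all of them are, or only finitely many are, and one explicit inequality decides which. For $Q(t)=(1-t)^n$ the first alternative holds if and only if $n=1$ or $n\ge2$. In the hyperbolic case all zeros are simple, lie in an explicit interval $I$, and can be located individually. When $Q$ is a polynomial we also allow a numerator $N(t,z)$ and find the optimal bound for the number of zeros outside $I$, which settles a problem of Forg\'acs and Tran.\\
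\textbf{MSC:} 30C15, 26C10, 11C08
\end{abstract}

\section{Introduction}

A generating function readily reveals where the zeros of a sequence of polynomials accumulate. By the work of Beraha, Kahane and Weiss \cite{bkw} and of Sokal \cite{sokal}, this happens essentially where two singularities compete for dominance. Whether a given member of the sequence is \emph{hyperbolic}, that is, has only real zeros, is a finer question, because for a fixed index no singularity can be neglected.

Forg\'acs and Tran \cite{ft1} studied this question for the polynomials defined by
\begin{equation}\label{genfunc}
\sum_{m=0}^\infty P_m(z)t^m=\frac1{D(t,z)},\qquad D(t,z)=Q(t)+zt^r,\quad r\in\NN .
\end{equation}
For $Q(t)=(1-t)^n$ with $n\in\NN$ and $\max\{n,r\}>1$, they proved that the zeros of $P_m$ lie in an explicit interval once $m$ is large, and that they fill it densely. They extended this to all polynomials $Q$ with positive zeros in \cite{ft2}, and to further denominators in \cite{ft3}. Br\"and\'en and Saud Maia Leite \cite{bs} then proved hyperbolicity for \emph{every} $m$ when $Q$ is a polynomial with positive zeros; for $(1-t)^n$ with $n>r$ this also follows from an earlier theorem of Yu \cite{yu}. The proof in \cite{bs} rests on the total positivity of the coefficient sequence of $1/Q$. That property fails for $(1-t)^{-n}$ as soon as $n$ is not an integer.

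In this paper the exponents are arbitrary positive reals. Let
\begin{equation}\label{Q}
Q(t)=\prod_{j=1}^{\ell}\Big(1-\frac t{s_j}\Big)^{n_j},\qquad 0<s_1<\dots<s_\ell,\quad n_j>0,\quad n:=\sum_{j=1}^\ell n_j .
\end{equation}
Throughout we exclude the trivial case in which $Q$ is linear and $r=1$, and we put $s_2=\infty$ if $\ell=1$. Let $\rho$ be the smallest $s_j$ with $n_j\notin\NN$, and $\rho=\infty$ if there is none. Set
\[
Z(t)=-\frac{Q(t)}{t^r},\qquad R(t)=r+\sum_{j=1}^\ell\frac{n_jt}{s_j-t},\qquad
Y(t)=r\Arg t-\sum_{j=1}^\ell n_j\Arg\Big(1-\frac t{s_j}\Big),
\]
the last for $\Im t>0$. When the equation $Y(\tau e^{i\theta})=\pi$ has a solution $\tau>0$, it is unique. We call it $\tau(\theta)$, and we write $z(\theta)=Z(\tau(\theta)e^{i\theta})$.

\begin{thm}\label{main}
Let $P_m$ be generated by \eqref{genfunc}, with $Q$ as in \eqref{Q}. The following are equivalent:
\begin{itemize}
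\item[(a)] $P_m$ is hyperbolic for every $m\ge0$;
\item[(b)] $P_m$ is hyperbolic for infinitely many $m$;
\item[(c)] $\rho=\infty$, or $Y(\rho e^{i\theta})\ge\pi$ for all $\theta\in(0,\pi)$.
\end{itemize}
If these hold, then $n_1=1$ or $n_1\ge2$, and $z(\theta)$ maps $(0,\pi/r)$ increasingly onto $I=(a,b)$, where
\[
a=\begin{cases}0&\text{if }n_1\ge2,\\ Z(t_a)&\text{if }n_1=1,\end{cases}
\qquad
b=\begin{cases}\infty&\text{if }r\ge2,\\ Z(t_b)&\text{if }r=1,\end{cases}
\]
and $t_a\in(s_1,s_2)$ and $t_b\in(-\infty,0)$ are the unique zeros of $R$ in these intervals. Moreover, for every $m$ the polynomial $P_m$ has exactly $\lfloor m/r\rfloor$ zeros. They are simple and lie in $I$, and the $h$-th smallest is $z(\vartheta_h)$ with
\begin{equation}\label{location}
\Big|\vartheta_h-\frac{h\pi}{m+r}\Big|<\frac{\pi}{m+r}.
\end{equation}
In particular, the zeros of the polynomials $P_m$ form a dense subset of $I$.
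\end{thm}

Condition (c) can usually be read off from the exponents.

\begin{cor}\label{cor}
\textup{(i)} Let $Q(t)=(1-t)^n$ with $n>0$ real. If $n=1$ or $n\ge2$, then the zeros of every $P_m$ are simple and lie in
\[
I=\begin{cases}(0,\infty)&\text{if }n,r\ge2,\\ (0,\,n^n/(n-1)^{n-1})&\text{if }r=1,\\ ((r-1)^{r-1}/r^r,\,\infty)&\text{if }n=1.\end{cases}
\]
For every other $n$, the polynomial $P_m$ has non-real zeros for all large $m$.

\textup{(ii)} The exponents $n_1,\dots,n_\ell$ yield property \textup{(a)} for every choice of $s_1<\dots<s_\ell$ if and only if all partial sums $n_1+\dots+n_j$ belong to $\{1\}\cup[2,\infty)$.
\end{cor}

The threshold $2$ is familiar from the zeros of Mittag-Leffler functions \cite{ps}. Kabluchko and Marynych \cite{km} recently obtained the same range $\gamma\in\{1\}\cup[2,\infty)$, by a different method, for the polynomials $\sum_k\binom mk^\gamma z^k$.

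Our second theorem concerns numerators, or equivalently the initial values of the recurrence behind \eqref{genfunc}.

\begin{thm}\label{numer}
Let $Q$ in \eqref{Q} be a polynomial, and put $d=\max\{n,r\}$. Let $N\in\RR[t,z]$ have degree at most $k$ in $t$ and at most $p$ in $z$, and let
\[
\sum_{m=0}^\infty H_m(z)t^m=\frac{N(t,z)}{Q(t)+zt^r}.
\]
Then every $H_m\not\equiv0$ has at most $k+pd$ zeros in $\mathbb C\setminus I$, counted with multiplicity. If $p=0$ or $k\ge d-1$, there is such an $N$ for which $H_m$ has exactly $k+pd$ negative zeros for all large $m$.
\end{thm}

Problem 14 of \cite{ft1} asks for a bound, independent of $m$, on the number of zeros of $H_m$ outside $(0,\infty)$ when $\deg_tN<d$. By Theorem \ref{numer} the best such bound is $(p+1)d-1$. Thus the constant has to depend on $\deg_zN$ as well as on $r$ and $\deg Q$, and it depends on nothing else.

When $p=0$ and $k=1$, Theorem \ref{numer} shows that every nonzero real combination of $P_m$ and $P_{m-1}$ has at most one non-real zero, hence none. By the Hermite--Kakeya--Obreschkoff theorem we recover the closest earlier result.

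\begin{thm}[Br\"and\'en and Saud Maia Leite {\cite[Section 4.1]{bs}}]
If $Q$ is a polynomial with only positive zeros and $Q(0)>0$, then every $P_m$ is hyperbolic, and the zeros of $P_m$ and $P_{m+1}$ interlace.
\end{thm}

The curve $\tau(\theta)e^{i\theta}$ and the test angles $h\pi/(m+r)$ are due to Forg\'acs and Tran \cite{ft1,ft2}, and the positivity of $\Im R$ was exploited in \cite{dy,ft3}. The new step is to determine signs at the test angles without any asymptotics. We pass to an antiderivative of $P_m$, expand its Cauchy integral in a series, and give each term its own path of steepest descent. The proof of Theorem \ref{numer} adapts the classical counting of sign changes for Nikishin systems \cite{ns}; see \cite{bgl} for the link between such systems and recurrences with constant coefficients.

Section \ref{prelim} develops the geometry of the equation $D(t,z)=0$, most of it from a single inequality (Proposition \ref{key}). Theorems \ref{main} and \ref{numer} are proved in Sections \ref{proofmain} and \ref{proofnumer}. Section \ref{open} records what we leave open.

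\section{Preliminaries}\label{prelim}

We shall locate the zeros of $P_m$ by applying Rolle's theorem to the Faber-type polynomials
\[
\Phi_M(z)=-M\,[t^M]\log D(t,z),\qquad M=m+r .
\]

\begin{lem}\label{degree}
We have $\deg P_m=\lfloor m/r\rfloor$, $\Phi_M'=-MP_m$ and $\Phi_M(0)>0$. The leading coefficient of $\Phi_M$ has the sign $(-1)^{\lfloor M/r\rfloor}$.
\end{lem}

\begin{proof}
We have $P_m(z)=\sum_{k\le m/r}(-z)^k[t^{m-rk}]Q(t)^{-k-1}$, and all Taylor coefficients of $Q^{-k-1}$ are positive. The remaining claims follow from $\partial_z\log D=t^r/D$ and $\Phi_M(0)=\sum_jn_js_j^{-M}$.
\end{proof}

Let $\HH$ be the open upper half-plane, and let $\HH^*$ be its closure with $0,s_1,\dots,s_\ell$ removed. For $t\in\HH^*$ the letter $\phi$ always denotes $\arg t\in[0,\pi]$. We put
\[
f(t)=\frac{t^r}{Q(t)}=-\frac1{Z(t)},\qquad L(t)=\log f(t)=\ln|f(t)|+iY(t),
\]
and extend $f$, $L$ and $Y$ from $\HH$ to $\HH^*$ by continuity. Note that $R=dL/d\log t$.

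We can write $Y=r\phi+\sum_jn_j\eta_j$, where $\eta_j=-\Arg(1-t/s_j)$ is the angle at $s_j$ of the triangle with vertices $0,s_j,t$. Along a ray in $\HH$ this angle increases from $0$ to $\pi-\phi$, and it equals $(\pi-\phi)/2$ when $|t|=s_j$. Hence
\begin{equation}\label{ray}
Y\text{ increases strictly from }r\phi\text{ to }r\phi+n(\pi-\phi)\text{ along the ray }\arg t=\phi\in(0,\pi).
\end{equation}

\begin{prop}\label{key}
We have $\Im R>0$ on $\HH$. If $t_*\in\HH$ and $t\in\HH^*\setminus\{t_*\}$, then
\begin{equation}\label{ineq}
\big(Y(t)-Y(t_*)\big)\ln\Big|\frac t{t_*}\Big|>(\arg t-\arg t_*)\ln\Big|\frac{f(t)}{f(t_*)}\Big| .
\end{equation}
In particular, $L$ is injective on $\HH$, and $|f|$ is a strictly decreasing function of $\phi$ on each semicircle $|t|=\mathrm{const}$ and on each level curve of $Y$ in $\HH$.
\end{prop}

\begin{proof}
First, $\Im R(t)=\Im t\sum_jn_js_j/|s_j-t|^2$. The quotient $(L(t)-L(t_*))/(\log t-\log t_*)$ is the mean of $R(e^\zeta)$ over the segment from $\log t_*$ to $\log t$. Its imaginary part is therefore positive, and this is \eqref{ineq}.
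\end{proof}

Since $\partial Y/\partial\ln|t|=\Im R>0$, an equation $Y=\alpha+\beta\phi$ defines a smooth polar curve in $\HH$. By \eqref{ray}, the angles $\phi$ for which it has a solution form an open interval.

We next identify the smallest zeros of $D$. Here $Q$ is regarded as a holomorphic function on $\mathbb C\setminus[\rho,\infty)$.

\begin{lem}\label{smallest}
Let $t_*\in\HH$ with $Y(t_*)\le\pi$, and let $z=Z(t_*)$. Then $t_*$ is a simple zero of $D(\cdot,z)$. Every other zero has larger modulus, except for $\overline{t_*}$ when $Y(t_*)=\pi$.
\end{lem}

\begin{proof}
The zero is simple because $R(t_*)\ne0$. Let $t$ be any zero, and let $t'$ be whichever of $t,\bar t$ lies in $\HH^*$. Then $|f(t')|=|f(t_*)|$ and $Y(t')\equiv\pm Y(t_*)\pmod{2\pi}$. As $Y(t')\ge0$, this forces $Y(t')\ge Y(t_*)$. By \eqref{ineq}, either $t'=t_*$ or $|t'|>|t_*|$. Finally, $\overline{t_*}$ is a zero only when $z$ is real, that is, when $Y(t_*)=\pi$.
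\end{proof}

\begin{lem}\label{exponents}
Condition \textup{(c)} holds if all partial sums $n_1+\dots+n_j$ lie in $\{1\}\cup[2,\infty)$, and it fails if $n_1\notin\{1\}\cup[2,\infty)$. If \textup{(c)} holds, then $\tau(\theta)$ exists precisely for $0<\theta<\pi/r$, it satisfies $\tau(\theta)\le\rho$, and
\begin{equation}\label{twocases}
\text{either }\ n_1\ge2\text{ and }\tau(\theta)\le s_1,\qquad\text{or }\ n_1=1\text{ and }\tau(\theta)\le s_2 .
\end{equation}
\end{lem}

\begin{proof}
If $n_1+\dots+n_j\ge2$, then $Y\ge r\phi+(\pi-\phi)\ge\pi$ for $|t|\ge s_j$. We apply this with $j=1$ when $n_1\ge2$, and with $j=2$ when $n_1=1\le n_2$. In both cases $s_j\le\rho$, so (c) holds. If $Q$ is linear, then $\rho=\infty$. If $n_1\notin\{1\}\cup[2,\infty)$, then $\rho=s_1$ and $Y(\rho e^{i\phi})\to n_1\pi/2<\pi$ as $\phi\to0$, so (c) fails.

Now assume (c). Then $n\ge1$, with $n>1$ if $r=1$, so \eqref{ray} gives the existence of $\tau(\theta)$ and the bound $\tau(\theta)\le\rho$. This bound is \eqref{twocases} when $n_1=1$ and $n_2<1$, and when $Q$ is linear. In the other cases \eqref{twocases} follows from the first sentence of the proof.
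\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}, given Theorem \ref{main}]
Part (i) follows from Lemma \ref{exponents}, with $t_a=r/(r-1)$ for $n=1$ and $t_b=-1/(n-1)$ for $r=1$. For (ii) it remains to consider $n_1=1$ and $n_2<1$. Fix $\theta$ so small that $r\theta+(1+n_2)(\pi-\theta)/2<\pi$. The left side is the limit of $Y(s_2e^{i\theta})$ as $s_2\downarrow s_1$ and $s_3,\dots,s_\ell\to\infty$. So (c) fails for suitable $s_j$.
\end{proof}

In the three remaining lemmas of this section we assume (c).

\begin{lem}\label{onto}
The function $z(\theta)$ is an increasing homeomorphism of $(0,\pi/r)$ onto $I$.
\end{lem}

\begin{proof}
We have $z(\theta)=1/|f(\tau(\theta)e^{i\theta})|$, which is continuous and strictly increasing by Proposition \ref{key}. To find its limits we use \eqref{ray}, together with the fact that $R$ increases on every real interval free of poles.

For $0<s<s_1$ we have $Y(se^{i\theta})\to0$ as $\theta\to0$. If $n_1\ge2$, then \eqref{twocases} gives $\tau(0^+)=s_1$, and so $z(0^+)=0$. If $n_1=1$, then $R$ increases on $(s_1,s_2)$ from $-\infty$ to $+\infty$, or to $r-1>0$ when $\ell=1$. It thus has a unique zero $t_a$ there. For $s_1<s<s_2$ we have $Y(se^{i\theta})=\pi+R(s)\theta+O(\theta^2)$, whence $\tau(0^+)=t_a$.

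If $r\ge2$, then $Y(se^{i\pi/r})>\pi$ for all $s>0$, so $\tau\to0$ and $z\to\infty$ as $\theta\to\pi/r$. If $r=1$, then $R$ increases on $(-\infty,0)$ from $1-n<0$ to $1$, and has a unique zero $t_b$ there. The expansion $Y(se^{i\theta})=\pi-R(-s)(\pi-\theta)+O((\pi-\theta)^2)$ gives $\tau(\pi^-)=|t_b|$.
\end{proof}

\begin{lem}\label{arcbound}
If $0<\phi<\theta<\pi/r$, then $Y(\tau(\theta)e^{i\phi})\le3\pi/2$.
\end{lem}

\begin{proof}
We work on the semicircle $|t|=\tau:=\tau(\theta)$. If $\tau\le s_j$, then $\eta_j$ is concave in $\phi$, because
\[
\frac{\partial\eta_j}{\partial\phi}=\frac12\Big(\frac{s_j^2-\tau^2}{|s_j-t|^2}-1\Big).
\]
Put $\widetilde Y=Y$ if $\tau\le s_1$. Otherwise $n_1=1$ and $s_1<\tau\le s_2$ by \eqref{twocases}, and we put $\widetilde Y=Y-\eta_1+(\pi-\phi)/2$. In both cases $\widetilde Y$ is concave on $(0,\pi]$, and $0\le Y-\widetilde Y\le\pi/2$. Now $\widetilde Y\le\pi$ at $\phi=\theta$, while $\widetilde Y=r\pi\ge\pi$ at $\phi=\pi$. By concavity, $\widetilde Y\le\pi$ on $(0,\theta)$.
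\end{proof}

The last lemma keeps the zeros from escaping through the ends of $I$.

\begin{lem}\label{ends}
We have $\Phi_M>0$ on $[0,a)$, and $P_m$ has no zero in $[b,\infty)$.
\end{lem}

\begin{proof}
Let $0\le x<a$, so that $n_1=1$. On $|t|=t_a$ we have $|xf|\le x/a<1$. By Rouch\'e's theorem $D(t,x)=Q(t)(1+xf(t))$ has exactly one zero $t_0$ inside this circle, and $t_0>0$ since $D(0,x)>0>D(t_a,x)$. Integrating $t^{-M}\partial_tD/D$ over the circle, we get
\[
\Phi_M(x)=t_0^{-M}+\sum_{j\ge2}n_js_j^{-M}+M\sum_{k\ge1}\frac{x^k}{k}\,[t^M](-f)^k ,
\]
where the Laurent coefficients are taken in $s_1<|t|<s_2$. They are nonnegative, since in this annulus $-f=t^r\sum_{i\ge1}(s_1/t)^i\prod_{j\ge2}(1-t/s_j)^{-n_j}$. Hence $\Phi_M(x)>0$.

For the second claim let $r=1$, suppose that $P_m(x)=0$, and put $U(t)=\sum_{j<m}P_j(x)t^j$. Then $DU=1+O(t^{m+1})$, that is, $(x-Z(t))U(t)=t^{-1}+O(t^m)$. This function is orthogonal to $U$ on the circle $|t|=|t_b|\le\rho$. So $x$ is the mean of $Z$ over that circle with weight $|U|^2$. Since $|Z|<b$ there except at $t_b$, we obtain $|x|<b$.
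\end{proof}

\section{The proof of Theorem \ref{main}}\label{proofmain}

The simplest case shows what to expect. For $Q(t)=(1-t)^2$ and $r=1$ we have $\tau(\theta)=1$ and $D(t,z(\theta))=(1-te^{i\theta})(1-te^{-i\theta})$. Thus $\Phi_M(z(\theta))=2\cos M\theta$, which alternates in sign at the multiples of $\pi/M$. We shall prove that this alternation persists whenever (c) holds.

\begin{prop}\label{sign}
Assume \textup{(c)}. If $h$ is an integer with $0<h<M/r$, then $(-1)^h\Phi_M(z(h\pi/M))>0$.
\end{prop}

We fix $\theta=h\pi/M$, $\tau=\tau(\theta)$, $t_*=\tau e^{i\theta}$ and $x=z(\theta)$. The point of this choice is that $t_*^M=(-1)^h\tau^M$ is real. On $\HH^*$ we define
\[
G(t)=\Big(\frac{t_*}t\Big)^M,\qquad v(t)=\frac{f(t_*)}{f(t)}=\frac{Z(t)}{x}=ue^{-i\delta},\qquad u=|v|,\quad\delta=Y-\pi .
\]
Then $G(t_*)=v(t_*)=1$ and $\arg G=M(\theta-\phi)$, and $G$ is real on the real axis. Inequality \eqref{ineq} becomes
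\begin{equation}\label{ineq2}
\delta\ln\frac1{|G|}>M(\theta-\phi)\ln u\qquad(t\ne t_*).
\end{equation}
Let $C_1$ and $C_2$ be the arcs $0<\phi<\theta$ and $\theta<\phi<\pi$ of the circle $|t|=\tau$, oriented counterclockwise. By Proposition \ref{key}, $u<1$ on $C_1$ and $u>1$ on $C_2$.

Since $\tau\le\rho$, Lemma \ref{smallest} shows that $\log D(t,x)$ is holomorphic in $|t|<\tau$. It is real on the real diameter, and continuous on the closed disk apart from logarithmic singularities at $t_*$ and $\overline{t_*}$. Cauchy's formula and symmetry therefore give
\begin{equation}\label{cauchy}
\pi\,t_*^M\Phi_M(x)=\Im\int_{C_1}\log D\,dG+\Im\int_{C_2}\log D\,dG .
\end{equation}
We estimate the two terms separately, beginning with the second.

\begin{lem}\label{outer}
We have $\displaystyle\Im\int_{C_2}\log D\,dG\ge\pi-r\theta$.
\end{lem}

\begin{proof}
On $C_2$ we have
\[
\log D=\log Q-\sum_{k\ge1}\frac{v^{-k}}k,\qquad \log Q=r\log t-L ;
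\]
the branches agree because both sides are real at $t=-\tau$. We may integrate term by term. Indeed $\partial_\phi\ln u=\Im R>0$ at $t_*$, so $\ln(1-1/u)$ is integrable on $C_2$.

For the term $\log Q$ we replace $C_2$ by the ray from $t_*$ to $\infty$, followed by $(-\infty,-\tau]$. The integrand is real on the second piece. On the ray, $G$ decreases from $1$ to $0$ and $Y\ge\pi$. Hence
\[
\Im\int_{C_2}\log Q\,dG=\int_0^1(Y-r\theta)\,dG\ge\pi-r\theta .
\]

Since $dG=-MG\,dt/t$, it remains to show that for each $k\ge1$
\begin{equation}\label{termk}
\Im\int_{C_2}g\,\frac{dt}t\ge0,\qquad\text{where }g=Gv^{-k}.
\end{equation}
Consider the polar curve $\delta=M(\phi-\theta)/k$, starting at $t_*$ and defined on a maximal interval $\theta\le\phi<\phi_1\le\pi$. On this curve $\arg g=0$, and \eqref{ineq2} gives $g\le1$. Choose points $t_\nu$ on it such that $\arg t_\nu\to\phi_1$ and $t_\nu$ converges on the Riemann sphere. By maximality, the limit is $0$, $\infty$ or a negative number.

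We replace $C_2$ by the curve from $t_*$ to $t_\nu$, the circular arc from $t_\nu$ to $-|t_\nu|$, and a segment of the negative axis, on which $g$ is real. This gives
\[
\Im\int_{C_2}g\,\frac{dt}t=\int_{t_*}^{t_\nu}g\,d\phi+\int_{\arg t_\nu}^{\pi}\Re g(|t_\nu|e^{i\phi})\,d\phi .
\]
The first integral is positive. The second tends to $0$ if $t_\nu$ tends to a negative number. If $t_\nu$ tends to $0$ or $\infty$, then near that point $g(t)=ct^e(1+o(1))$ uniformly in $\phi$, with $c\ne0$ and $e$ real. As $0<g(t_\nu)\le1$, either $g\to0$ there, or $e=0$ and $c>0$. In every case the second integral has a nonnegative limit, and \eqref{termk} follows.
\end{proof}

On the other arc the branch points obstruct a termwise argument. However, Lemma \ref{outer} leaves enough room for a cruder bound.

\begin{lem}\label{inner}
We have $\displaystyle\Im\int_{C_1}\log D\,dG\ge r\theta-\Big(\frac\pi2+\frac1\pi+1\Big)$.
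\end{lem}

\begin{proof}
On $C_1$ we have $\log D=\ln x+r\log t+\Log(1-v)$, with the principal branch $\Log$, since both sides are real at $t=\tau$. The form $(\ln x+r\log t)\,dG$ has the primitive $(\ln x+r\log t+r/M)G$, so it contributes $r\theta$. We are left with the form
\[
\omega=\Log(1-v)\,dG .
\]

Let $W=\{t\in\HH^*:\phi<\theta,\ Y\le2\pi\}$, which contains $C_1$ by Lemma \ref{arcbound}. If $v>0$ at a point of $W$, then $\delta=0$ there, and \eqref{ineq2} gives $u<1$. Thus $v$ omits $[1,\infty)$ on $W$, and $v\to0$ at the points $s_j$. We may therefore deform the path within $W$. At infinity $\omega$ is $O(|t|^{-M-1}\ln|t|)\,|dt|$ in $W$, so arcs of large circles contribute nothing in the limit.

For $0<\phi\le\theta$ let $\sigma(\phi)$ be the radius at which
\[
\delta=\min\{\pi,\,M(\theta-\phi)\}
\]
on the ray of angle $\phi$, and put $\sigma(\phi)=\infty$ if this value is not reached. Then $\sigma(\theta)=\tau$. By \eqref{ray}, the region between $C_1$ and the curve $\sigma(\phi)e^{i\phi}$ lies in $W$. By Lemma \ref{arcbound}, $\sigma(\phi)\ge\tau$ whenever $M(\theta-\phi)\ge\pi/2$, and in particular for small $\phi$.

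We let $\phi\to0$ along a sequence for which $\sigma(\phi)$ has a limit $\sigma_0\in[\tau,\infty]$. Cauchy's theorem then replaces $C_1$ by the real segment from $\tau$ to $\sigma_0$, followed by the finite portions of the curve $\sigma(\phi)e^{i\phi}$ with $\phi$ increasing. This path has three parts, the first two of which may be empty.

\medskip
\noindent\emph{Part 1: the real segment.} Here $dG$ is real, and $|G|$ decreases within $(0,1]$. The values of $Y/\pi$ are $0$ or partial sums $n_1+\dots+n_j\in[1,2]$. So $\Arg(1-v)=0$ unless $0<\delta<\pi$, in which case $0<\Arg(1-v)<\pi$. If this argument exceeds $\pi/2$, then $u\cos\delta>1$, and
\[
\Arg(1-v)-\frac\pi2=\arctan\frac{\cos\delta-1/u}{\sin\delta}\le\Big(1-\frac1u\Big)\cot\delta\le\frac{\ln u}\delta\le\frac1\pi\ln\frac1{|G|}.
\]
The last step is \eqref{ineq2} with $\phi=0$ and $M\theta\ge\pi$. Hence on this part
\[
\Im\int\omega\ge-\int_0^1\Big(\frac\pi2+\frac1\pi\ln\frac1y\Big)dy=-\frac\pi2-\frac1\pi .
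\]

\noindent\emph{Part 2: $M(\theta-\phi)\ge\pi$.} This is a single arc of the level curve $\delta=\pi$. On it $v=-u$ and $|G|\le1$, and $u$ increases by Proposition \ref{key}. At each end either $t\to\infty$ or $\sin M(\theta-\phi)\to0$, so $\ln(1+u)\Im G\to0$. Integration by parts gives
\[
\Im\int\omega=-\int|G|\sin\big(M(\theta-\phi)\big)\frac{du}{1+u}.
\]
Where the sine is positive we have $M(\theta-\phi)>2\pi$, so \eqref{ineq2} yields $|G|\le u^{-2}$ if $u\ge1$. Hence on this part
\[
\Im\int\omega\ge-\int_0^1\frac{du}{1+u}-\int_1^\infty\frac{du}{u^2(1+u)}=-\ln2-(1-\ln2)=-1 .
\]

\noindent\emph{Part 3: $0<M(\theta-\phi)<\pi$.} This is a single arc ending at $t_*$. On it $\delta=M(\theta-\phi)$, so $V:=Gv$ is positive. Between two of its points with $\Delta\phi>0$ we have $\Delta Y=-M\Delta\phi$, and \eqref{ineq} gives
\[
\Delta\ln V=-M\Delta\ln|t|-\Delta\ln|f|>0 .
\]
Thus $V$ increases along the arc. Put
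\[
\Psi=\Log(1-v)-\Log v,\qquad E=G\Log(1-v)-V\Psi .
\]
Since $\Im v<0$ we have $\Im\Psi>0$. Differentiation shows that $\omega=\Psi\,dV+dE$.

At the terminal point $t_*$ we have $E=G\big((1-v)\Log(1-v)+v\Log v\big)\to0$. At the initial point either $t\to\infty$ or $\delta\to\pi$. In both cases $\Im\big(G\Log(1-v)\big)\to0$, so $\limsup\Im E\le0$ there. Hence on this part
\[
\Im\int\omega\ge\int\Im\Psi\,dV\ge0 .
\]
Adding the three estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sign}]
By \eqref{cauchy} and Lemmas \ref{outer} and \ref{inner},
\[
\pi(-1)^h\tau^M\Phi_M(x)\ge\frac\pi2-\frac1\pi-1>0.\qedhere
\]
\end{proof}

For the converse we use the transfer theorem of singularity analysis \cite[Corollary VI.1]{fs}, in the following form. Let $F$ be holomorphic in $\{|t|<\rho'\}\setminus[\rho,\rho')$, where $\rho'>\rho$. Suppose that, as $t\to\rho$, it equals a polynomial plus $(c+o(1))(1-t/\rho)^\alpha$, with $c\ne0$ and $\alpha\notin\mathbb Z$. Then $[t^m]F\sim c\rho^{-m}m^{-\alpha-1}/\Gamma(-\alpha)$.

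\begin{prop}\label{necessity}
If \textup{(c)} fails, then $P_m$ has non-real zeros for all large $m$.
\end{prop}

\begin{proof}
By \eqref{ray}, the open set $\Omega=\{t\in\HH:Y(t)<\pi\}$ is connected and contains points of arbitrarily small modulus. Since (c) fails, it also contains points of modulus greater than $\rho$. Let $t_*\in\Omega$ and $z=Z(t_*)$; note that $z\in\HH$.

If $|t_*|<\rho$, then by Lemma \ref{smallest} the only singularity of $1/D(\cdot,z)$ in $|t|\le|t_*|$ is a simple pole at $t_*$. So $|P_m(z)|^{1/m}\to1/|t_*|$. If $|t_*|>\rho$, the same lemma shows that $1/D(\cdot,z)$ is holomorphic in $\{|t|<|t_*|\}\setminus[\rho,\infty)$. As $t\to\rho$,
\[
\frac1{D(t,z)}=\frac1{zt^r}-\frac{Q(t)}{z^2t^{2r}}(1+o(1)),
\]
and the transfer theorem gives $|P_m(z)|^{1/m}\to1/\rho$. Thus
\begin{equation}\label{limit}
\frac1m\ln|P_m(Z(t))|\longrightarrow-\ln\min\{|t|,\rho\}\qquad(t\in\Omega,\ |t|\ne\rho).
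\end{equation}

Suppose that $P_m$ is hyperbolic for infinitely many $m$. For those $m$ the left side of \eqref{limit} is harmonic on $\Omega$. It is locally bounded above, uniformly in $m$, by Cauchy's estimate on a small circle. By Harnack's principle a subsequence converges to a harmonic function on $\Omega$. By \eqref{limit}, that function is constant on a nonempty open set without being constant on $\Omega$, which is impossible.
\end{proof}

We can now complete the proof of Theorem \ref{main}. Clearly (a) implies (b), and (b) implies (c) by Proposition \ref{necessity}. Assume (c). The claims about $n_1$ and $z(\theta)$ are Lemmas \ref{exponents} and \ref{onto}.

Let $\mu=\lfloor M/r\rfloor=\lfloor m/r\rfloor+1$. Put $x_0=0$ and $x_h=z(h\pi/M)$ for $0<h<M/r$, and put $x_\mu=+\infty$ if $r$ divides $M$. By Lemma \ref{degree} and Proposition \ref{sign}, $\Phi_M$ has the sign $(-1)^h$ at $x_h$ for $0\le h\le\mu$. So it has a zero $y_h\in(x_{h-1},x_h)$ for each $1\le h\le\mu$. By Rolle's theorem, $P_m=-\Phi_M'/M$ has a zero in each of the $\lfloor m/r\rfloor$ intervals $(y_h,y_{h+1})$. These are all of its zeros, and they are simple. By Lemma \ref{ends} we have $y_1\ge a$, and no zero of $P_m$ lies in $[b,\infty)$, so all zeros lie in $I$. Finally, $(y_h,y_{h+1})\subset(x_{h-1},x_{h+1})$, which gives \eqref{location} and hence the density statement. \qed

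\section{The proof of Theorem \ref{numer}}\label{proofnumer}

In this section $Q(t)=\sum_{i=0}^nq_it^i$ is a polynomial, so that (c) holds and $d\ge2$. We put $P_j=0$ for $j<0$. The upper bound will follow from the next statement.

\begin{prop}\label{combination}
If $c_0,\dots,c_K\in\RR$ and $P=\sum_{i=0}^Kc_iP_{m-i}\not\equiv0$, then $P$ changes sign at least $\lfloor m/r\rfloor-K$ times on $I$.
\end{prop}

Let $F\not\equiv0$ be a branch of an algebraic function, holomorphic in $\HH$. We write $\ord_xF=\alpha$ if $F(z)\sim c(z-x)^\alpha$ with $c\ne0$ as $z\to x\in\RR$, and $\ord_\infty F=\alpha$ if $F(z)\sim cz^{-\alpha}$ as $z\to\infty$. Only finitely many of these orders are nonzero.

\begin{lem}\label{count}
Suppose that such an $F$ is continuous on $\HH\cup\RR$, and real on $\RR\setminus\Gamma$ for some open interval $\Gamma$. If $\Im F$ does not vanish identically on $\Gamma$ and has $S$ sign changes there, then
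\[
S\ge-1+\sum_{x\in(\RR\cup\{\infty\})\setminus\Gamma}\lceil\ord_xF\rceil .
\]
\end{lem}

\begin{proof}
Let $A$ be the monic polynomial with simple zeros at the $S$ sign changes, and let $B(z)=\prod_{x\in\RR\setminus\Gamma}(z-x)^{\lceil\ord_xF\rceil}$. Then $FA/B$ has order greater than $-1$ at every real point. If the inequality fails, its order at infinity is
\[
\ord_\infty F-S+\deg B>\lceil\ord_\infty F\rceil-1-S+\deg B\ge1 .
\]
Cauchy's theorem in $\HH$ then gives $\int_\RR FA/B\,dx=0$. But the imaginary part of the integrand vanishes off $\Gamma$, while on $\Gamma$ it has constant sign and is not identically zero.
\end{proof}

We shall apply this lemma on one sheet after another of the curve $D=0$. The sheets are arranged as follows.

\begin{lem}\label{sheets}
There are algebraic functions $w_1,\dots,w_d$, holomorphic in $\HH$ and continuous on $\HH\cup\RR$, with $D(t,z)=\prod_{j}(1-w_j(z)t)$, and nonempty open intervals $\Gamma_j\subset(-1)^{j-1}(0,\infty)$ for $1\le j<d$, with $\Gamma_1=I$, that have the following properties. Put $\Gamma_0=\Gamma_d=\emptyset$, $\xi=Z(\infty)$ and $\kappa=\max\{|n-r|,1\}$.
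\begin{itemize}
\item[(i)] On $\Gamma_j$ we have $w_{j+1}=\overline{w_j}\notin\RR$. On $\RR\setminus(\Gamma_{j-1}\cup\Gamma_j)$ the function $w_j$ is real.
\item[(ii)] We have $\ord_\infty w_j\ge-1/r$ for all $j$.
\item[(iii)] If $j>d-\kappa$, then $\ord_\xi w_j=1/\kappa$ and $\xi\notin\Gamma_{j-1}\cup\Gamma_j$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{ray} we have $Y(\HH)=(0,d\pi)$. So $\Omega_j=\{t\in\HH:(j-1)\pi<Y(t)<j\pi\}$ is nonempty for $1\le j\le d$. As $t$ approaches a point of $\RR\cup\{\infty\}$, either $|\Re L|\to\infty$ or $Y$ tends to a multiple of $\pi$. Hence $L(\Omega_j)$ is both open and closed in the strip $(j-1)\pi<\Im L<j\pi$, and $L$ maps $\Omega_j$ conformally onto this strip. Consequently $Z=e^{i\pi-L}$ maps $\Omega_j$ conformally onto $\HH$ for odd $j$, and it maps the mirror image of $\Omega_j$ conformally onto $\HH$ for even $j$.

Let $t_j$ be the inverse map, and put $w_j=1/t_j$. The $w_j(z)$ are $d$ distinct zeros of the monic polynomial $w^dD(1/w,z)$, hence all of its zeros. In particular they extend continuously to $\RR$. Property (ii) holds because $z$ occurs only in the coefficient of $w^{d-r}$, and occurs there linearly.

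Let $\Gamma_j$ be the image under $Z$ of the curve $\{t\in\HH:Y(t)=j\pi\}$. By Proposition \ref{key} it is an open interval in $(-1)^{j-1}(0,\infty)$, and $\Gamma_1=I$ by Lemma \ref{onto}. The map $Z$ is conformal at each point of this curve, whose two sides lie in $\Omega_j$ and $\Omega_{j+1}$. This gives the first half of (i). If $x$ is real and $w_j(x)$ is not, then $t_j(x)$ or its conjugate lies in $\HH\cap\partial\Omega_j$, so $x\in\Gamma_{j-1}\cup\Gamma_j$.

The rational function $Z$ takes the value $\xi$ at $t=\infty$ with multiplicity $\kappa$; for $n=r$ this uses $q_{n-1}\ne0$. So exactly $\kappa$ of the $w_j$ tend to $0$ as $z\to\xi$, each with order $1/\kappa$. To identify them, note that $Y\ge\min\{n,r\}\pi-o(1)$ as $t\to\infty$. If $n=r$, this singles out $w_d$. In that case $\xi=-q_n$ has the sign $(-1)^{d-1}$, so $\xi\notin\Gamma_{d-1}$. If $n\ne r$, then $\xi\in\{0,\infty\}$, and we let $z\to\xi$ along the imaginary axis. This forces $Y\in\frac\pi2+\pi\mathbb Z$, so the indices in question exceed $\min\{n,r\}=d-\kappa$.
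\end{proof}

\begin{proof}[Proof of Proposition \ref{combination}]
We may assume that $m\ge K$. Let $\mathsf h_e$ be the complete homogeneous symmetric polynomial of degree $e$, so that $P_e=\mathsf h_e(w_1,\dots,w_d)$. For $1\le j\le d$ put
\[
F_j=\sum_{i=0}^Kc_i\,\mathsf h_{m-i+j-1}(w_j,\dots,w_d).
\]
Then $F_1=P$. By Lemma \ref{sheets}(i), $F_j$ is real on $\RR\setminus\Gamma_{j-1}$, and in particular on $\Gamma_j$. The identity
$\mathsf h_e(w,\mathbf w)-\mathsf h_e(w',\mathbf w)=(w-w')\,\mathsf h_{e-1}(w',w,\mathbf w)$
gives
\begin{equation}\label{jump}
\Im F_j=F_{j-1}\,\Im w_j\qquad\text{on }\Gamma_{j-1}\quad(2\le j\le d).
\end{equation}
By induction, no $F_j$ vanishes identically. Let $S_j$ be the number of sign changes of $F_j$ on $\Gamma_j$, with $S_d=0$. By \eqref{jump}, $\Im F_j$ has $S_{j-1}$ sign changes on $\Gamma_{j-1}$.

We now bound the orders of $F_j$ from below, for $2\le j\le d$. They are nonnegative at all real points, and positive at the $S_j$ sign changes, which lie outside $\Gamma_{j-1}$. The degrees occurring in $F_j$ range from $m-K+j-1$ to $m+j-1$. So Lemma \ref{sheets} gives
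\[
\ord_\xi F_j\ge\frac{m-K+j-1}\kappa\quad\text{if }j>d-\kappa,\qquad
\ord_\infty F_j\ge-\frac{m+j-1}r\quad\text{if }j\le r .
\]
If $n>r$, then $\xi=\infty$ and the two ranges of $j$ are complementary. If $n\le r$, then $\xi$ is finite and the second range contains every $j$. Thus the point $\infty$ is accounted for exactly once for each $j$.

We apply Lemma \ref{count} to $F_j$ and $\Gamma_{j-1}$, and add the results for $2\le j\le d$. Since $d-\kappa\ge1$, we obtain
\begin{align*}
S_1&\ge-(d-1)+\sum_{j=d-\kappa+1}^d\Big\lceil\frac{m-K+j-1}\kappa\Big\rceil-\sum_{j=2}^r\Big\lfloor\frac{m+j-1}r\Big\rfloor\\
&=-(d-1)+(m-K+d-1)-\Big(m-\Big\lfloor\frac mr\Big\rfloor\Big)=\Big\lfloor\frac mr\Big\rfloor-K ,
\end{align*}
where both sums were evaluated by Hermite's identity.
\end{proof}

We turn to Theorem \ref{numer} itself. By \eqref{genfunc}, $zP_j=-\sum_{i=0}^nq_iP_{j+r-i}$ for $j\ge0$, and the indices on the right lie between $j-(d-r)$ and $j+r$. The polynomial $H_m$ is a real combination of the products $z^lP_{m-i}$ with $0\le l\le p$ and $0\le i\le k$. It is therefore a real combination of the $P_j$ with
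\[
m-k-p(d-r)\le j\le m+pr .
\]
In particular $\deg H_m\le\lfloor(m+pr)/r\rfloor$. Proposition \ref{combination}, with $K=k+pd$, shows that if $H_m\not\equiv0$, then all but at most $k+pd$ of its zeros lie in $I$.

It remains to prove sharpness. The linear map $N\mapsto t^{pr}N(t,Z(t))$ sends the admissible numerators to real polynomials in $t$ of degree at most $k+pd$. It is clearly onto if $p=0$. If $k\ge d-1$, its kernel consists of the multiples of the irreducible polynomial $D$, and has dimension $(k+1-d)p$. Its rank is then $(k+1)(p+1)-(k+1-d)p=k+pd+1$, so it is again onto. We may thus choose $N$ so that $N(s,Z(s))$ changes sign $k+pd$ times for $0<s<s_1$.

The series $f$ has positive coefficients from $t^r$ on. So $Z$ maps $(0,s_1)$ increasingly onto $(-\infty,0)$, and for $z=Z(s)$ the only zero of $D(\cdot,z)$ in $|t|\le s$ is the simple zero $s$. Hence $H_m(z)/P_m(z)\to N(s,Z(s))$, while $P_m(z)>0$. Evaluating at $k+pd+1$ points at which this limit alternates in sign, we find that $H_m$ has $k+pd$ negative zeros for all large $m$. By the upper bound it has no more. \qed

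\section{Some open problems}\label{open}

The proof of Theorem \ref{numer} uses all $d$ sheets of the curve $D=0$, and it does not extend to non-integer exponents. For those we have not proved that consecutive polynomials interlace.

\begin{problem}
Let $Q$ be as in \eqref{Q}, and assume (c). Does Proposition \ref{combination} still hold, at least for $K=1$?
\end{problem}

Estimate \eqref{location} confines each zero to two adjacent cells of the grid of test angles. For integer $n$ and large $m$, the sign computation in \cite{ft1} selects the right-hand cell.

\begin{problem}
Let $Q(t)=(1-t)^n$ with $n>2$ real. Is $h\pi<(m+r)\vartheta_h<(h+1)\pi$ for all $m$ and $h$?
\end{problem}

Finally, the method of \cite{bs} also allows $f$ to have negative zeros of integer order. Proposition \ref{key} remains true for negative zeros of any positive order, but the proof of Lemma \ref{outer} needs $f$ to be real on the negative axis.

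\begin{problem}
Let $f(t)=t^r\prod_i(1+t/s_i')^{n_i'}/Q(t)$, with $Q$ as in \eqref{Q} and finitely many real $s_i',n_i'>0$. Determine when all nonzero polynomials generated by $1/(1+zf(t))$ are hyperbolic.
\end{problem}

\end{document}
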